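\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\bA}{\mathbb A}
\newcommand{\bH}{\mathbb H}
\newcommand{\bD}{\boldsymbol\Delta}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\T}{\mathsf T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}

\title[Transversely periodic parabolic operators]{The Dirichlet problem for parabolic operators that are periodic only in the transverse variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider real divergence-form parabolic operators in the upper half-space whose coefficients are periodic in the transverse variable $\lambda$ alone. Above the period, we show that parabolic measure is comparable to that of an explicit $\lambda$-independent operator in one more space dimension. Under a square-Dini condition at the boundary, it follows that parabolic measure is in $A_\infty$, with no symmetry, no regularity in time and no tangential structure. By known examples the exponent cannot be prescribed. For symmetric coefficients with a boundary trace that is uniformly continuous in time, we obtain the $\mathrm L^2$ estimate in two cases: when the oscillation in time is small, and when the coefficients are close to almost periodic in the tangential variables. The second case contains Nystr\"om's theorem on fully periodic coefficients.
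\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Dahlberg \cite{Da} proved that the Poisson kernel of a Lipschitz domain obeys a reverse H\"older inequality with exponent two. By the work of Jerison and Kenig \cite{JK}, the same holds in a half-space for symmetric elliptic operators that do not depend on the transverse variable $\lambda$. Without symmetry, Hofmann, Kenig, Mayboroda and Pipher \cite{HKMP} obtained some exponent $p>1$, that is, the $A_\infty$ property. Kenig and Shen \cite{KS}, following unpublished work of Dahlberg, relaxed independence of $\lambda$ to periodicity in $\lambda$ in the symmetric case. Large-scale versions appear in \cite{SZ}.

We study the parabolic operator
\[
 \cH=\partial_t-\dv_{\lambda,x}\bigl(A(\lambda,x,t)\nabla_{\lambda,x}\bigr)
 \quad\text{in }\R^{n+2}_+=\{(\lambda,x,t):\lambda>0\}.
\]
If $A$ does not depend on $\lambda$, parabolic measure is in $A_\infty$ by a theorem of Auscher, Egert and Nystr\"om \cite{AEN2}. If $A$ does not depend on $t$, the theorem of Kenig and Shen carries over by \cite{LN}. For periodic coefficients that depend on time, Nystr\"om \cite{N1} proved the $\mathrm L^2$ estimate in the symmetric case and $A_\infty$ in general. Both of these results need periodicity in \emph{all} spatial variables, and the case of periodicity in $\lambda$ alone was left open.

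Nystr\"om then showed in \cite{N2} that tangential periodicity cannot simply be deleted. The $\mathrm L^2$ estimate fails for a smooth symmetric matrix $A(x,t)$, and there are counterexamples for every prescribed finite exponent.

Two questions remain. Does periodicity in $\lambda$ alone give $A_\infty$? Which weaker hypotheses give the exponent two? We answer the first affirmatively and give two sufficient conditions for the second. Both results rest on a comparison theorem that reduces the periodic problem to the $\lambda$-independent one, for every exponent.

\subsection{The coefficients and the parabolic geometry}

Let $n\ge1$. We write $X=(\lambda,x)$, $z=(x,t)$ and $e=e_\lambda$. The operators $\nabla$ and $\dv$ act in the spatial variables. The matrix $A$ is real and measurable on $\R^{n+2}$, and almost everywhere
\begin{gather}
 A\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|,\label{ell}\\
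 A(\lambda+1,x,t)=A(\lambda,x,t).\label{per}
\end{gather}
The adjoint operator is $\cH^*=-\partial_t-\dv(A^\T\nabla)$. Set
\[
 \Delta_r(z)=B(x,r)\times(t-r^2,t+r^2),\qquad T_r(z)=(0,r)\times\Delta_r(z).
\]
For $\Delta=\Delta_r(x,t)$, put $c\Delta=\Delta_{cr}(x,t)$ and $P_\Delta=(16r,x,t+256r^2)$.

\subsection{Parabolic measure and reverse H\"older estimates}

Let $\omega^P$ be the parabolic measure of $\cH$ with pole $P$, and let $k^P$ be its density when this exists.

\begin{defn}
Let $1<p<\infty$. We write $\omega\in B_p$ if, for every cube $\Delta$, the measure $\omega^{P_\Delta}$ is absolutely continuous on $\Delta$ and
\begin{equation}\label{Bp}
 \Bigl(\fint_\Delta (k^{P_\Delta})^p\,dz\Bigr)^{1/p}\le \frac C{|\Delta|}.
\end{equation}
We say that $B_p$ holds \emph{below scale one} if this is true for cubes of radius at most one. We say that $B_p$ holds \emph{above scale one} if, for cubes of radius at least one,
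\begin{equation}\label{Bplarge}
 \Bigl(\fint_\Delta \omega^{P_\Delta}(\Delta_1(z))^p\,dz\Bigr)^{1/p}\le \frac C{|\Delta|}.
\end{equation}
\end{defn}

By change of pole, \eqref{Bp} is equivalent to the reverse H\"older conditions in \cite{AEN2,N1}. One has $A_\infty=\bigcup_{p>1}B_p$. Moreover, $\omega\in B_p$ if and only if the Dirichlet problem $D_{p'}$, with data and non-tangential maximal function in $\mathrm L^{p'}$, is solvable \cite[Section 1.3]{AEN2}.

\subsection{The assumptions at small and large scales}

The small-scale hypotheses are those of \cite{N1}. The first is that, for some matrix $A^0=A^0(x,t)$,
\begin{equation}\label{dini}
 \int_0^1\eta(\rho)^2\,\frac{d\rho}\rho<\infty,\qquad
 \eta(\rho)=\operatorname*{ess\,sup}_{0<\lambda\le\rho}\|A(\lambda,\cdot)-A^0\|_\infty .
\end{equation}
The second is used only for the exponent two:
\begin{equation}\label{cont}
 t\mapsto A^0(\cdot,t)\in\mathrm L^\infty(\R^n)\quad\text{is uniformly continuous.}
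\end{equation}

At large scales we use two quantities. The oscillation in time is
\[
 \osc_tA=\operatorname*{ess\,sup}_{X,t,t'}|A(X,t)-A(X,t')|.
\]
For the other, let $f_a(\lambda,x,t)=f(\lambda,x+a,t)$ and
\[
 \|f\|_L=\sup_z\Bigl(\fint_{(0,1)\times\Delta_L(z)}|f|^2\Bigr)^{1/2},\qquad
 \varrho(L)=\sup_{a\in\R^n}\ \inf_{|b|\le L}\|A_a-A_b\|_L .
\]
This is an averaged form of a modulus of almost periodicity used in \cite{AS}. If $A$ is one-periodic in $x$, then $\varrho(\sqrt n)=0$. If $A$ is almost periodic in $x$, uniformly in $(\lambda,t)$, then $\varrho(L)\to0$ as $L\to\infty$. Adding a matrix $B$ changes $\varrho(L)$ by at most $2\|B\|_L$.

\subsection{Statement of the main results}

\begin{thm}\label{main}
Assume \eqref{ell}, \eqref{per} and \eqref{dini}.
\begin{enumerate}
\item[(i)] There is $p>1$ such that $\omega\in B_p$. The exponent and the constant depend only on $n,\mu,\Lambda$ and the integral in \eqref{dini}.
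\item[(ii)] There is $\delta_0=\delta_0(n,\mu,\Lambda)>0$ with the following property. Suppose that $A$ is symmetric, that \eqref{cont} holds, and that
\[
 \text{\rm(a)}\ \ \osc_tA<\delta_0\qquad\text{or}\qquad
 \text{\rm(b)}\ \ \varrho(L)<\delta_0\ \text{ for some }L\ge1 .
\]
Then $\omega\in B_2$. The constant depends only on $n,\mu,\Lambda$, on $\eta$, on the modulus in \eqref{cont}, and in case {\rm(b)} on $L$.
\end{enumerate}
In both parts the adjoint measure satisfies the same conclusion.
\end{thm}

Thus $D_q$ is solvable for all large finite $q$ in (i), and $D_2$ is solvable in (ii). The uniqueness criterion of \cite[Remark 1.4]{AEN2} applies, as it does in \cite[Corollary 1.5]{N1}.

Part (i) removes tangential periodicity from \cite[Theorem 7.3]{N1}. By \cite[Section 7]{N2}, no exponent works for all ellipticity constants. Part (ii)(b) contains the main result of \cite{N1}, Theorem 1.4 there, and needs no rate of almost periodicity. Part (ii)(a) extends the Dirichlet theorem of Kenig and Shen to time-dependent coefficients with no tangential hypothesis. By \cite[Theorem 1.1]{N2}, (ii) is false if both (a) and (b) are omitted.

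To state the comparison theorem, introduce a new tangential variable $y\in\R$. Let $J(\xi_\lambda,\xi_y,\xi_x)=(\xi_\lambda+\xi_y,\xi_x)$, and define
\begin{equation}\label{lift}
 \bA(y,x,t)=J^\T A(y,x,t)J-\mu\,(e_\lambda\otimes e_y+e_y\otimes e_\lambda).
\end{equation}
This matrix does not depend on $\lambda$, it satisfies $|\bA\xi|\le3\Lambda|\xi|$, and
\[
 \bA\xi\cdot\xi\ge\mu|J\xi|^2-2\mu\xi_\lambda\xi_y=\mu|\xi|^2 .
\]
Let $\bH=\partial_t-\dv(\bA\nabla)$ in $\R^{n+3}_+$. Bold letters denote its parabolic measure, cubes, boxes and poles.

\begin{thm}\label{comp}
Assume \eqref{ell} and \eqref{per}. Let $\Delta=\Delta_R(z_0)$ and $\bD=\bD_R(y_0,z_0)$. If $1\le r\le R$, $z\in\Delta$ and $|y-y_0|\le R$, then
\[
 \bo^{\mathbf P_{\bD}}\bigl(\bD_r(y,z)\bigr)\simeq\frac rR\,\omega^{P_\Delta}\bigl(\Delta_r(z)\bigr),
\]
with constants depending only on $n,\mu,\Lambda$.
\end{thm}

The resulting large-scale estimates require no regularity of $A$.

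\begin{thm}\label{large}
Assume \eqref{ell} and \eqref{per}. Then $B_p$ holds above scale one in each of the following cases:
\begin{enumerate}
\item[(i)] $p=p(n,\mu,\Lambda)>1$;
\item[(ii)] $p=2$, $A$ is symmetric, and $\osc_tA<\delta(n,\mu,\Lambda)$;
\item[(iii)] $1<p<\infty$, and $\varrho(L)<\delta(p,n,\mu,\Lambda)$ for some $L\ge1$.
\end{enumerate}
The constant depends only on $n,\mu,\Lambda$, and in {\rm(iii)} on $p$ and $L$.
\end{thm}

\subsection{Discussion of the proofs}

\emph{The comparison.} Treating the periodic variable as an independent variable is classical, and is used for boundary layers in \cite{GM}. It leads to the degenerate matrix $J^\T AJ$. The new point is the constant term in \eqref{lift}, which restores ellipticity. It adds $2\mu\,\partial_\lambda\partial_y$ to the equation. This term has mean zero in $y$, and is therefore of lower order far above the period. So restrictions of lifted solutions to $\{y=\lambda\}$ solve the original equation up to errors that decay like a power of the scale. We sum these errors by an iteration in the style of Avellaneda and Lin \cite{AL}.

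\emph{The almost periodic case.} The height coordinate of \cite{N1} comes from a bounded corrector, which need not exist here. We use correctors with a zeroth-order term at every scale, and control their total error by the parabolic Kato estimate. The joint use of the Kato estimate and of forward and adjoint resolvents comes from \cite{HKMP,AEN2}. One step is a discrete form of an integration by parts of Kenig and Pipher \cite{KP}.

\subsection{Organization of the paper}

Section \ref{s2} collects known results. Sections \ref{s3} and \ref{s4} prove Theorem \ref{comp}. Section \ref{s5} treats almost periodic coefficients, and is needed only for Theorems \ref{main}(ii)(b) and \ref{large}(iii). Section \ref{s6} completes the proofs, and Section \ref{s7} contains further remarks.

\section{Technical tools}\label{s2}

The results of this section hold in every dimension and do not use \eqref{per}. A constant is \emph{structural} if it depends only on $n,\mu,\Lambda$. Constants implicit in $\lesssim$ and $\simeq$ are structural unless stated otherwise.

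\subsection{Local estimates}

We use the inequalities of Caccioppoli and Harnack, interior and boundary H\"older continuity with a structural exponent $\beta\in(0,1)$, and Aronson's Gaussian bounds \cite{Ar}. We also use two facts from \cite[Chapter III]{LSU}.

First, suppose that $v$ solves $\cH^*v=0$ in $T_1(z)$ with H\"older continuous data on the adjoint parabolic boundary $\partial_p^*T_1(z)$. Then $v$ is H\"older continuous on the closure, with a quantitative bound.

Second, suppose that $\cH^*w=\dv F+f$ in a cylinder $\Omega\subset T_r(z)$, and that $w$ is continuous on $\overline\Omega$. Then
\begin{equation}\label{maxp}
 \sup_\Omega|w|\le\sup_{\partial_p^*\Omega}|w|+C\bigl(r\|F\|_\infty+r^2\|f\|_\infty\bigr).
\end{equation}

\subsection{Green functions and boundary comparison}

The next lemma combines the comparison of Green function and parabolic measure, the Carleson estimate, the backward Harnack inequality and the local comparison theorem. See \cite{FGS,FSY,N0}, and \cite[Section 2]{N1} for the present setting.

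\begin{lem}\label{green}
Let $\Delta=\Delta_R(z_0)$, let $G$ be the Green function, and put $g=R^{n+1}G(P_\Delta;\cdot)$. Then $g$ is a positive adjoint solution in $T_{10R}(z_0)$ that vanishes on $10\Delta$. Let $z\in2\Delta$ and $0<r\le8R$.
\begin{enumerate}
\item[(a)] We have $g(R,z)\simeq1$, $\ \sup_{T_r(z)}g\simeq g(r,z)\simeq g(r/2,z)$, and
\[
 \omega^{P_\Delta}(\Delta_r(z))\simeq(r/R)^{n+1}g(r,z).
\]
\item[(b)] Let $v$ be a bounded adjoint solution in $T_r(z)$ that vanishes continuously on $\Delta_r(z)$. Then
\[
 |v|\lesssim\Bigl(\sup_{T_r(z)}|v|\Bigr)\frac{g}{g(r,z)}\quad\text{in }\overline{T_{r/2}(z)}.
\]
If $v\ge0$, and $v\ge1$ where $\lambda\ge r/2$, then also $v\gtrsim g/g(r,z)$ in $\overline{T_{r/2}(z)}$.
\item[(c)] If $r\le R$ and $E\subset\Delta'=\Delta_r(z)$ is a Borel set, then
$\omega^{P_\Delta}(E)\simeq\omega^{P_\Delta}(\Delta')\,\omega^{P_{\Delta'}}(E)$.
\end{enumerate}
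\end{lem}

\begin{lem}\label{glue}
We have $\omega\in B_p$ if and only if $B_p$ holds both below and above scale one.
\end{lem}

\begin{proof}
Harnack's inequality gives $\omega^{P_\Delta}\lesssim\omega^{P_{2\Delta}}$. So \eqref{Bp} for $2\Delta$ and Jensen's inequality imply \eqref{Bplarge}. Conversely, let $\Delta$ have radius at least one and let $z\in\Delta$. By Lemma \ref{green}(c) and the estimate below scale one, $\omega^{P_\Delta}$ is absolutely continuous on $\Delta_1(z)$, and
\[
 \int_{\Delta_1(z)}(k^{P_\Delta})^p\le C\,\omega^{P_\Delta}(\Delta_1(z))^p .
\]
Integrate over $z\in\Delta$ and use \eqref{Bplarge}.
\end{proof}

\subsection{Transversely independent coefficients and small scales}

\begin{prop}\label{indep}
Let $A=A(x,t)$ satisfy \eqref{ell}.
\begin{enumerate}
\item[(a)] {\rm\cite[Theorems 1.5 and 1.6]{AEN2}} We have $\omega\in B_p$, with structural $p>1$ and constant. If $E$ is a bounded Borel set and $u(Z)=\omega^Z(E)$, then $\int_{T_r(z)}\lambda|\nabla u|^2\lesssim r^{n+2}$ for all $z$ and $r$.
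\item[(b)] {\rm(\cite{AEN1}, in the form of \cite[Lemma 6.3]{N1})} There is a structural $\varepsilon_\infty>0$ such that, if $\|A-B\|_\infty\le\varepsilon_\infty$ for a symmetric $B=B(x)$ satisfying \eqref{ell}, then $\omega\in B_2$ with a structural constant.
\item[(c)] {\rm\cite[Theorem 2.6]{AEN1}} Let $\cH_\parallel$ be the operator $\cH$ acting on functions of $(x,t)$. It is maximal accretive in $\mathrm L^2(\R^{n+1})$, and $\|\cH_\parallel^{1/2}f\|_2\simeq\|\nabla_xf\|_2+\|D_t^{1/2}f\|_2$.
\end{enumerate}
\end{prop}

\begin{prop}[{\cite[Lemma 7.1 and Theorem 1.7]{N1}}]\label{small}
Under \eqref{ell} and \eqref{dini}, $B_p$ holds below scale one for some $p>1$. If $A$ is symmetric and \eqref{cont} holds, one can take $p=2$. The constants depend on the data listed in Theorem \ref{main}, other than $L$.
\end{prop}

\section{Restriction of lifted solutions}\label{s3}

In this section and the next we assume \eqref{ell} and \eqref{per}.

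\begin{lem}\label{approx}
There is a structural $\gamma>0$ with the following property. Let $r\ge1$, and let $V$ solve $\bH^*V=0$ in $(0,2r)\times\R\times\Delta_{2r}(z_1)$. Assume that $|V|\le1$, that $V$ is one-periodic in $y$, and that $V$ vanishes continuously on $\{\lambda=0\}$. Put $\Psi(\lambda,z)=V(\lambda,\lambda,z)$. Let $v$ solve $\cH^*v=0$ in $T_r(z_1)$ with $v=\Psi$ on $\partial_p^*T_r(z_1)$. Then
\[
 |v-\Psi|\lesssim r^{-\gamma}\quad\text{in }T_r(z_1).
\]
\end{lem}

\begin{proof}
\emph{Step 1. Bounds for the error.} Since $\bA$ does not depend on $\lambda$, the functions $\partial_\lambda V$ and $\partial_\lambda^2V$ are also adjoint solutions. Let $0<\lambda\le r$ and $z\in\Delta_r(z_1)$. Caccioppoli's inequality and the interior H\"older estimate give, for $j=1,2$,
\[
 |\partial_\lambda^jV(\lambda,y,z)-\partial_\lambda^jV(\lambda,y',z)|
 \lesssim\lambda^{-j}\bigl(|y-y'|/\lambda\bigr)^\beta .
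\]
Set $f(\lambda,y,z)=\partial_\lambda V(\lambda,y,z)-\partial_\lambda V(\lambda,0,z)$. Then $f$ and $\partial_\lambda f$ are continuous. By periodicity it suffices to consider $|y|\le1$, so
\begin{equation}\label{fb}
 |f|\lesssim\lambda^{-1-\beta},\qquad|\partial_\lambda f|\lesssim\lambda^{-2-\beta}.
\end{equation}

\emph{Step 2. The equation on the diagonal.} We have $\partial_\lambda\partial_yV=\partial_yf$. Hence $\bH^*V=0$ reads
\begin{equation}\label{lifted}
 -\partial_tV-\dv\bigl(J^\T A^\T(y,z)J\nabla V\bigr)
 =-2\mu(\partial_\lambda+\partial_y)f+2\mu\,\partial_\lambda f .
\end{equation}
For $\theta\in\R$, define
\begin{gather*}
 \Psi_\theta(\lambda,z)=V(\lambda,\lambda+\theta,z),\\
 F_\theta=-2\mu f(\lambda,\lambda+\theta,z)\,e,\qquad
 f_\theta=2\mu(\partial_\lambda f)(\lambda,\lambda+\theta,z).
\end{gather*}
Test \eqref{lifted} with $\varphi(\lambda,z)\psi(y-\lambda)$. Both $J\nabla$ and $\partial_\lambda+\partial_y$ annihilate $\psi(y-\lambda)$. By Fubini's theorem, for almost every $\theta$ the function $\Psi_\theta$ is a weak solution in $T_r(z_1)$ of
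\[
 -\partial_t\Psi_\theta-\dv\bigl(A^\T(\lambda+\theta,z)\nabla\Psi_\theta\bigr)=\dv F_\theta+f_\theta .
\]
Let $\theta\to0$ through such values. The functions $\Psi_\theta,F_\theta,f_\theta$ converge locally uniformly, and the coefficients converge in $\mathrm L^2_{\rm loc}$. Caccioppoli's inequality bounds $\nabla\Psi_\theta$ in $\mathrm L^2_{\rm loc}$. Therefore
\begin{equation}\label{diag}
 \cH^*\Psi=\dv F_0+f_0\quad\text{in }T_r(z_1).
\end{equation}

\emph{Step 3. The boundary layer.} The function $\Psi$ is H\"older continuous on $\overline{T_r(z_1)}$ at scale $r$, and so is $v$. Both vanish at $\lambda=0$. After decreasing $\beta$, we get $|\Psi|+|v|\lesssim(\lambda/r)^\beta$.

Let $0<h\le r$. Apply \eqref{maxp} to $\Psi-v$ in $T_r(z_1)\cap\{\lambda>h\}$, using \eqref{fb} and \eqref{diag}. Together with the bound just obtained for $\lambda\le h$, this gives
\[
 |\Psi-v|\lesssim(h/r)^\beta+r^2h^{-2-\beta}\quad\text{in }T_r(z_1).
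\]
For $h=r^{(2+\beta)/(2+2\beta)}$, both terms equal $r^{-\gamma}$ with $\gamma=\beta^2/(2+2\beta)$.
\end{proof}

\section{Proof of the comparison theorem}\label{s4}

\begin{proof}[Proof of Theorem \ref{comp}]
Let $g$ and $\mathbf g$ be the normalized Green functions of Lemma \ref{green} for $(\cH,\Delta)$ and $(\bH,\bD)$. By part (a) of that lemma, in dimensions $n$ and $n+1$, it suffices to prove
\begin{equation}\label{goal}
 \mathbf g(r,y,z)\simeq g(r,z),\qquad1\le r\le R.
\end{equation}
Fix $z\in\Delta$.

\emph{Step 1. A periodic substitute for $\mathbf g$.} Write $z_0=(x_0,t_0)$. Let $V$ be the adjoint parabolic measure, for $\bH$, of the set $\R\times\Delta_R(x_0,t_0+256R^2)$. Then $0\le V\le1$, and $V$ is one-periodic in $y$. It vanishes continuously on $\R\times10\Delta$. The boundary H\"older estimate for $1-V$ and Harnack's inequality give
\begin{equation}\label{Vlow}
 V\gtrsim1\quad\text{on }[R/2,8R]\times\R\times10\Delta .
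\end{equation}
Lemma \ref{green}(b) for $\bH$ now shows that $V\simeq\mathbf g$ in $\mathbf T_{4R}(y,z)$ whenever $|y-y_0|\le R$.

Let $S(r)$ be the supremum of $V$ over $(0,2r)\times\R\times\Delta_{2r}(z)$. For $1\le r\le R$ and $|y-y_0|\le R$, periodicity and Lemma \ref{green}(a) give
\[
 S(r)\le\sup_{\mathbf T_{3r}(y,z)}V\lesssim\mathbf g(r,y,z)\simeq V(r,y,z)\le S(r).
\]
Put $\Psi(\lambda,z')=V(\lambda,\lambda,z')$. Some $y$ in the above range differs from $r$ by an integer. Hence
\begin{equation}\label{Psi}
 \Psi(r,z)\simeq S(r)\simeq\mathbf g(r,y,z),\qquad 1\le r\le R,\quad|y-y_0|\le R.
\end{equation}

\emph{Step 2. Iteration.} For $j\ge0$ with $r_j=2^{-j}R\ge1$, set
\[
 Z_j=(r_j,z),\qquad m_j=\Psi(Z_j)/g(Z_j).
\]
Then $m_0\simeq1$. Let $v_j$ solve $\cH^*v_j=0$ in $T_{r_j}(z)$ with boundary values $\Psi$. It is nonnegative and vanishes on $\Delta_{r_j}(z)$. By Lemma \ref{approx}, applied to $V/S(r_j)$, and by \eqref{Psi},
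\begin{equation}\label{vj}
 |v_j-\Psi|\lesssim r_j^{-\gamma}m_j\,g(Z_j)\quad\text{in }T_{r_j}(z).
\end{equation}
Since $\Psi(Z_{j+1})\simeq\Psi(Z_j)$, the same bound holds for $v_{j+1}-v_j$ in $T_{r_{j+1}}(z)$. This difference is an adjoint solution that vanishes on the flat boundary. So Lemma \ref{green}(a),(b) gives
\[
 |(v_{j+1}-v_j)(Z_k)|\lesssim r_j^{-\gamma}m_j\,g(Z_k),\qquad k\ge j+2 .
\]
For $k\ge1$ with $r_k\ge1$, write
\[
 \Psi-v_0=\sum_{j=0}^{k-2}(v_{j+1}-v_j)+(\Psi-v_{k-1})
\]
at the point $Z_k$, and use \eqref{vj} for the last term. We obtain
\begin{equation}\label{rec}
 \Bigl|m_k-\frac{v_0(Z_k)}{g(Z_k)}\Bigr|\le C\sum_{j<k}r_j^{-\gamma}m_j .
\end{equation}

\emph{Step 3. Conclusion.} Since $0\le v_0\le1$, Lemma \ref{green}(b) gives $v_0(Z_k)\lesssim g(Z_k)$. The discrete Gr\"onwall inequality and \eqref{rec} then yield
\[
 m_k\le C\prod_{j<k}(1+Cr_j^{-\gamma})\lesssim1 .
\]
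In particular, the right side of \eqref{rec} is at most $Cr_k^{-\gamma}$.

Let $L_0$ be a large structural constant and suppose that $R\ge L_0$. By \eqref{Vlow} and \eqref{vj}, we have $v_0\gtrsim1$ in $T_R(z)\cap\{\lambda\ge R/2\}$. Lemma \ref{green}(b) gives $v_0(Z_k)\ge c\,g(Z_k)$. After increasing $L_0$, \eqref{rec} shows that $m_k\ge c/2$ whenever $r_k\ge L_0$.

Together with \eqref{Psi}, this proves \eqref{goal} for $r=r_k\ge L_0$, and \eqref{goal} always holds for $r=R$. Every other $r\in[1,R]$ is within a factor $2L_0$ of one of these radii. Lemma \ref{green}(a) finishes the proof.
\end{proof}

\begin{cor}\label{transfer}
Let $1<p<\infty$. Then $B_p$ holds above scale one for $\cH$ if and only if it holds above scale one for $\bH$. The constants are comparable.
\end{cor}

\begin{proof}
Theorem \ref{comp} with $r=1$ gives
\[
 |\bD|\,\bo^{\mathbf P_{\bD}}(\bD_1(y,z))\simeq|\Delta|\,\omega^{P_\Delta}(\Delta_1(z))
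\]
on $(y_0-R,y_0+R)\times\Delta$. This set lies between $\bD$ and $2\bD$. Average the $p$-th powers, and use $\bo^{\mathbf P_{\bD}}\lesssim\bo^{\mathbf P_{2\bD}}$.
\end{proof}

\section{Almost periodic coefficients}\label{s5}

In this section $A=A(x,t)$ does not depend on $\lambda$, and $n\ge1$ is arbitrary. We prove the following.

\begin{prop}\label{ap}
For each $1<p<\infty$ there is $\delta=\delta(p,n,\mu,\Lambda)>0$ such that, if $\varrho(L)<\delta$ for some $L\ge1$, then $B_p$ holds above scale one. The constant depends only on $p,n,\mu,\Lambda,L$.
\end{prop}

Let $\mathbb D_k$ be the grid of dyadic parabolic cubes with spatial side $\ell(Q)=2^k$ and time length $4^k$. For $Q\in\mathbb D_k$ with center $z_Q$ and $\ell=\ell(Q)$, put $\Delta_Q=\Delta_{\sqrt n\ell}(z_Q)$ and $P_Q=P_{\Delta_Q}$. Also put
\[
 W_Q=[\ell/2,2\ell]\times\overline{3\Delta_Q},\qquad W_Q^*=(\ell/4,4\ell)\times4\Delta_Q .
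\]
Note that $\|f\|_R\lesssim\|f\|_s$ when $R\ge s$.

\subsection{Correctors at every scale}

\begin{lem}\label{res}
Let $s>0$, and let $f,F$ be functions of $z$ with $\|f\|_s+\|F\|_s<\infty$. The equation
\[
 s^{-2}v+\cH^*v=s^{-2}f+\dv F
\]
has a unique solution $v=v(z)$ with $\|v\|_s+\|\nabla v\|_s<\infty$, and
\begin{equation}\label{uloc}
 \|v\|_s+s\|\nabla v\|_s\lesssim\|f\|_s+s\|F\|_s .
\end{equation}
Write $v=\Theta_sF$ when $f=0$. If $s_k=\kappa2^k$ with $\kappa>0$, then for every cube $\Delta$ of radius $R$,
\begin{equation}\label{carl}
 \sum_{k:\,s_k\le R}s_k^{-2}\fint_\Delta|\Theta_{s_k}F|^2\lesssim\|F\|_R^2 .
\end{equation}
The same holds with $\cH$ in place of $\cH^*$.
\end{lem}

\begin{proof}
For a cube $\Delta=B\times I$, let
\[
 w=\exp\bigl(-c\operatorname{dist}(x,B)/s-c\operatorname{dist}(t,I)/s^2\bigr).
\]
If $c$ is small and structural, testing with $vw$ gives
\begin{equation}\label{wt}
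 \int\bigl(s^{-2}v^2+|\nabla v|^2\bigr)w\lesssim\int\bigl(s^{-2}f^2+|F|^2\bigr)w .
\end{equation}
This yields uniqueness and \eqref{uloc}. Existence follows from the $\mathrm L^2$ theory by truncating the data and using \eqref{wt}.

Now let $F\in\mathrm L^2$, with tangential part $F_\parallel$. By Proposition \ref{indep}(c), $\cH_\parallel$ is injective and $\mathcal R=\nabla_x\cH_\parallel^{-1/2}$ is bounded. Moreover,
\[
 s^{-1}\Theta_sF=-s(\cH_\parallel^*)^{1/2}(1+s^2\cH_\parallel^*)^{-1}\mathcal R^*F_\parallel .
\]
The quadratic estimate for maximal accretive operators \cite{Mc} gives
$\int_0^\infty\|s^{-1}\Theta_sF\|_2^2\,ds/s\lesssim\|F\|_2^2$. The resolvent identity gives $\|\Theta_sF\|_2\lesssim\|\Theta_\sigma F\|_2$ for $s\le\sigma\le2s$. Hence
\[
 \sum_ks_k^{-2}\|\Theta_{s_k}F\|_2^2\lesssim\|F\|_2^2 .
\]
To prove \eqref{carl}, apply this to $F1_{2\Delta}$. Outside $2\Delta$ we have $w\le e^{-cR/(2s)}w^{1/2}$ for $s\le R$. So by \eqref{wt}, the rest of $F$ contributes at most $C\|F\|_R^2\sum_{s_k\le R}e^{-cR/(2s_k)}\lesssim\|F\|_R^2$.
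\end{proof}

Let $\chi^s=\Theta_s(A^\T e)$, and let $\tilde\chi^s$ be its forward analogue, with $\cH$ and $Ae$. Thus
\begin{equation}\label{cor}
 \cH^*(\lambda+\chi^s)=-s^{-2}\chi^s,\qquad\cH(\lambda+\tilde\chi^s)=-s^{-2}\tilde\chi^s .
\end{equation}
For any $t_0$, the function $e^{-(t-t_0)/s^2}\chi^s$ solves an adjoint equation with right side $\dv(e^{-(t-t_0)/s^2}A^\T e)$. Local boundedness \cite{LSU}, higher integrability of the gradient \cite{GS} and \eqref{uloc} therefore give structural $C_0\ge1$ and $p_0>2$ with
\begin{equation}\label{chib}
 |\chi^s|\le C_0s,\qquad\sup_z\fint_{\Delta_s(z)}|\nabla\chi^s|^{p_0}\le C_0 .
\end{equation}
The same bounds hold for $\tilde\chi^s$. Fix $\kappa=1/(4C_0)$, and set
\[
 s_k=\kappa2^k,\qquad\chi_k=\chi^{s_k},\qquad\tilde\chi_k=\tilde\chi^{s_k},\qquad d_k=\chi_{k+1}-\chi_k .
\]
For $Q\in\mathbb D_k$, define
\[
 \alpha_Q^2=\fint_Q\bigl(4^{-k}\chi_k^2+4^{-k}\chi_{k+1}^2+|\nabla d_k|^2\bigr),\qquad
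 \tilde\alpha_Q^2=4^{-k}\fint_Q\tilde\chi_k^2 .
\]
By \eqref{carl}, for every cube $\Delta$,
\begin{equation}\label{alt}
 \sum_{Q\subset\Delta}|Q|\,\tilde\alpha_Q^2\lesssim|\Delta| .
\end{equation}
Almost periodicity makes the corresponding sum for $\alpha_Q$ small at large scales.

\begin{lem}\label{smallc}
Let $\varrho(L)<\delta\le1$, and put $s=L/\delta$ and $\nu=1-2/p_0$. For every cube $\Delta$,
\[
 \sum_{Q\subset\Delta,\ \kappa\ell(Q)\ge s}|Q|\,\alpha_Q^2\lesssim\delta^{2\nu}|\Delta| .
\]
\end{lem}

\begin{proof}
Write $\chi=\chi^s$ and $q=A^\T(e+\nabla\chi)$. A bar denotes convolution in $x$ with a smooth even mollifier $\varphi$ supported in $B(0,s)$, at scale $s$.

Given $a\in\R^n$, choose $|b|\le L$ so that $\tau=a-b$ satisfies $\|A_\tau-A\|_L<\delta$. The difference $w=\chi_\tau-\chi$ of the translate and the original solves
\[
 s^{-2}w+\cH^*w=\dv\bigl((A_\tau-A)^\T(e+\nabla\chi_\tau)\bigr).
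\]
By H\"older's inequality and \eqref{chib}, the vector field on the right has $\|\cdot\|_s$ norm $\lesssim\delta^\nu$. So \eqref{uloc} gives $s^{-1}\|\chi_\tau-\chi\|_s+\|q_\tau-q\|_s\lesssim\delta^\nu$. The further shift by $b$ has length at most $\delta s$, and $\|\nabla\chi\|_s+s\|\nabla\bar q\|_s\lesssim1$. Hence
\begin{equation}\label{shift}
 \sup_{a\in\R^n}\bigl(s^{-1}\|\chi(\cdot+a,\cdot)-\chi\|_s+\|\bar q(\cdot+a,\cdot)-\bar q\|_s\bigr)\lesssim\delta^\nu .
\end{equation}

Put $\psi=\chi-\bar\chi$ and $c(t)=\fint_{B(0,s)}\bar q(x,t)\,dx$. Since $\varphi$ is even, $\psi=\dv_xH$, where
\[
 H(x,t)=\int_0^1\!\!\int a\,\varphi(a)\bigl(\chi(x-\sigma a,t)-\chi(x,t)\bigr)\,da\,d\sigma .
\]
By \eqref{shift},
\[
 s^{-1}\|\psi\|_s+\|\nabla\bar\chi\|_s+s^{-2}\|H\|_s+\|\bar q-c\|_s\lesssim\delta^\nu .
\]
Mollifying the equation for $\chi$ gives $s^{-2}\bar\chi=\partial_t\bar\chi+\dv\bar q$. We also have $\dv(A^\T e)=\cH^*\chi+s^{-2}\psi+s^{-2}\bar\chi$. Therefore
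\[
 \dv(A^\T e)=\cH^*\psi+\dv F,\qquad F=s^{-2}(0,H)-A^\T\nabla\bar\chi+\bar q-c,
\]
with $\|F\|_s\lesssim\delta^\nu$.

For $\sigma\ge s$, the function $\chi^\sigma-\psi-\Theta_\sigma F$ solves the equation of Lemma \ref{res} at scale $\sigma$, with $f=-\psi$ and no divergence term. So $\|\chi^\sigma-\Theta_\sigma F\|_\sigma\lesssim\delta^\nu s$. Combining this with \eqref{carl}, we find for $R\ge s$ that
\[
 \sum_{s\le s_k\le R}s_k^{-2}\fint_{\Delta_R(z)}\chi_k^2\lesssim\delta^{2\nu}.
\]
Finally, $\cH^*d_k=s_k^{-2}\chi_k-s_{k+1}^{-2}\chi_{k+1}$. Caccioppoli's inequality bounds $\int_\Delta|\nabla d_k|^2$ by $C4^{-k}\int_{2\Delta}(\chi_k^2+\chi_{k+1}^2)$ whenever $\Delta$ contains a cube of $\mathbb D_k$.
\end{proof}

\subsection{An approximate height coordinate}

Let $\phi_k(\lambda)$ equal $1$ for $\lambda\le2^k$, equal $0$ for $\lambda\ge2^{k+1}$, and be affine in between. Put $\theta_k=\phi_k-\phi_{k-1}$. Then $\sum_k\theta_k=1$ on $(0,\infty)$, and $\int_0^\infty\theta_k=\frac342^k$. Define
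\[
 \Phi=\lambda+\sum_{k\in\mathbb Z}\theta_k(\lambda)\chi_k(z).
\]
By \eqref{chib} and the choice of $\kappa$,
\begin{equation}\label{Phib}
 \lambda/2\le\Phi\le2\lambda,\qquad\fint_{W_Q}|\nabla\Phi|^2\lesssim1 .
\end{equation}

\begin{lem}\label{key}
Let $U$ be continuous with compact support in $\R^{n+2}_+$, and let $\nabla U\in\mathrm L^2$. Put $O_Q(U)=\osc_{W_Q}U+\ell(Q)(\fint_{W_Q}|\nabla U|^2)^{1/2}$. Then
\[
 |\langle\cH^*\Phi,U\rangle|\lesssim\mathcal E:=\sum_Q|Q|\,\alpha_Q\Bigl(O_Q(U)+\tilde\alpha_Q\sup_{W_Q}|U|\Bigr).
\]
\end{lem}

\begin{proof}
Let $b_k=s_k^{-2}\chi_k$. Apply the product rule to $\Phi=\sum_k\theta_k(\lambda+\chi_k)$. Using \eqref{cor}, $\sum_k\theta_k'=0$ and $\sum_k\theta_k'\chi_k=-\sum_k\phi_k'd_k$, we get
\[
 -\cH^*\Phi=\sum_k\Bigl(\theta_kb_k-\phi_k'\,A^\T\nabla d_k\cdot e+\dv(\theta_k'\chi_kA^\T e)\Bigr).
\]
By the Cauchy--Schwarz inequality, the divergence terms contribute at most $C\mathcal E$.

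Let $U_k(z)$ be the convolution of $U(2^k,\cdot)$ with a parabolic mollifier supported in $\Delta_{2^k}(0)$, at scale $2^k$. Only finitely many $U_k$ are nonzero. For $Q\in\mathbb D_k$, on $[2^{k-1},2^{k+1}]\times Q$ we have $|U_k|\le\sup_{W_Q}|U|$ and
\begin{equation}\label{Uk}
 |U-U_k|+|U_{k+1}-U_k|+2^k|\nabla U_k|+4^k|\partial_tU_k|\lesssim\osc_{W_Q}U .
\end{equation}
So replacing $U$ by $U_k$ in the other two terms costs at most $C\mathcal E$. After integrating in $\lambda$, we are left with
\[
 I=\frac34\sum_k2^k\int b_kU_k\,dz,\qquad II=\sum_k\int U_k\,A^\T\nabla d_k\cdot e\,dz .
\]

For $I$, use the identity $\sum2^ka_k=\sum2^{k+1}(a_k-a_{k+1})$, together with $b_k-b_{k+1}=\cH^*d_k$. This gives
\[
 I=\frac32\sum_k2^k\int\Bigl(d_k\,\partial_tU_k+A^\T\nabla d_k\cdot\nabla U_k+b_{k+1}(U_k-U_{k+1})\Bigr)dz .
\]
By \eqref{Uk}, $|I|\lesssim\mathcal E$.

For $II$, let $\tilde q_k=A(e+\nabla\tilde\chi_k)$. Then
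\[
 A^\T\nabla d_k\cdot e=\tilde q_k\cdot\nabla d_k-A^\T\nabla d_k\cdot\nabla\tilde\chi_k .
\]
Test $s_k^{-2}\tilde\chi_k+\partial_t\tilde\chi_k-\dv\tilde q_k=0$ with $d_kU_k$. Test $\cH^*d_k=b_k-b_{k+1}$ with $\tilde\chi_kU_k$, and subtract. The time derivatives combine to $\partial_t(\tilde\chi_kd_k)$, as one checks by mollifying in time. Since $s_k^{-2}d_k+b_k-b_{k+1}=3b_{k+1}$, the $k$-th term of $II$ equals
\[
 \int\Bigl(\tilde\chi_kd_k\,\partial_tU_k-\bigl(d_k\tilde q_k-\tilde\chi_kA^\T\nabla d_k\bigr)\cdot\nabla U_k-3b_{k+1}\tilde\chi_kU_k\Bigr)dz .
\]
We have $|\tilde\chi_k|\lesssim2^k$ and $\fint_Q|\tilde q_k|^2\lesssim1$. So on $Q\in\mathbb D_k$ the first two terms contribute at most $C|Q|\alpha_Q\osc_{W_Q}U$. The last contributes at most $C|Q|\alpha_Q\tilde\alpha_Q\sup_{W_Q}|U|$.
\end{proof}

\subsection{Proof of the reverse H\"older estimate}

\begin{lem}\label{add}
There is a structural $K$ with the following property. For each $\varepsilon>0$ there is $\delta=\delta(\varepsilon,n,\mu,\Lambda)>0$ such that, if $\varrho(L)<\delta$, then for some integer $m=m(\varepsilon,L,n,\mu,\Lambda)\ge0$,
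\[
 \omega^{P_{Q_0}}(E)\le K\frac{|E|}{|Q_0|}+\varepsilon
\]
whenever $Q_0$ is dyadic, $\ell(Q_0)\ge2^m$, and $E\subset Q_0$ is a union of cubes in $\mathbb D_m$.
\end{lem}

\begin{proof}
Let $M$ and $N$ be large, with $N$ a power of two. Let $h$ be the least power of two with $\kappa h\ge2L/\delta$, and define $m$ by $2^m=Nh$. Put $R=\ell(Q_0)$ and $u(Z)=\omega^Z(E)$. Choose coordinates in which $z_{Q_0}=0$, and let $t_1$ be the time of $P_{Q_0}$.

Let $\zeta=\vartheta(\lambda)\xi(X)\tau(t)$ be a product of piecewise linear cutoffs (radial in the case of $\xi$) such that:
\begin{itemize}
\item $\vartheta=0$ for $\lambda\le h$, and $\vartheta=1$ for $\lambda\ge2h$;
\item $\xi=1$ for $|X|\le MR$, and $\xi=0$ for $|X|\ge2MR$;
\item $\tau=1$ on $[-R^2,t_1+R^2]$, and $\tau=0$ outside $[-2R^2,t_1+2R^2]$.
\end{itemize}
Test $\cH u=0$ with $\Phi\zeta$ and subtract $\langle\cH^*\Phi,u\zeta\rangle$. We obtain
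\begin{equation}\label{id}
 -\int u\Phi\,\partial_t\zeta=-\langle\cH^*\Phi,u\zeta\rangle
 +\int\bigl(u\,A\nabla\zeta\cdot\nabla\Phi-\Phi\,A\nabla u\cdot\nabla\zeta\bigr).
\end{equation}
Since $u=0$ for $t\le-R^2$, we have $-u\,\partial_t\zeta\ge0$. By \eqref{Phib} and Harnack's inequality, the left side is at least $c|Q_0|\,u(P_{Q_0})$, with $c$ structural. We estimate the right side in three parts.

\emph{Terms containing $\nabla\vartheta$.} By Caccioppoli's inequality and \eqref{Phib}, each cube $Q$ of side $h$ below the support of $\zeta$ contributes at most $C|Q|\sup_{W_Q^*}u$. The cubes within parabolic distance $2^m$ of $E$ have total measure $\lesssim|E|$. For the others, the boundary H\"older estimate gives $\sup_{W_Q^*}u\lesssim N^{-\beta}$. The total is at most $C|E|+C_MN^{-\beta}|Q_0|$.

\emph{Terms containing $\nabla\xi$.} Let $\Gamma$ be the fundamental solution with pole at $X=0$, $t=-2R^2$. Aronson's lower bound and the maximum principle give $u\lesssim R^{n+1}\Gamma$ for $|X|\ge2\sqrt nR$ and $-R^2\le t\le t_1+3R^2$. By his upper bound, $u\lesssim e^{-cM^2}$ for $|X|\ge MR/2$ and these times. Use \eqref{Phib} and the interior and boundary Caccioppoli inequalities at scale $R$. These terms then contribute at most $CM^{n+2}e^{-cM^2}|Q_0|$.

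\emph{The term $\langle\cH^*\Phi,u\zeta\rangle$.} In Lemma \ref{key}, only cubes $Q\subset\Delta_{CMR}(0)$ with $h/2\le\ell\le4MR$ occur, where $\ell=\ell(Q)$. Local boundedness and the Poincar\'e inequality for solutions give
\[
 O_Q(u\zeta)\lesssim\ell\Bigl(\fint_{W_Q^*}|\nabla u|^2\Bigr)^{1/2}+\frac\ell R+\frac{\ell^2}{R^2}+1_{\{\ell\le4h\}} .
\]
Proposition \ref{indep}(a) therefore yields $\sum|Q|\,O_Q(u\zeta)^2\le C_M|Q_0|$. By the Cauchy--Schwarz inequality, \eqref{alt} and Lemma \ref{smallc}, this term is at most $C_M\delta^\nu|Q_0|$.

Altogether,
\[
 u(P_{Q_0})\le K\frac{|E|}{|Q_0|}+CM^{n+2}e^{-cM^2}+C_M\bigl(N^{-\beta}+\delta^\nu\bigr).
\]
Choose first $M$, and then $N$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ap}]
We use a Calder\'on--Zygmund iteration. Let $\varepsilon,\delta,m$ be as in Lemma \ref{add}. Fix a dyadic $Q_0$ with $\ell(Q_0)\ge2^m$. Write $\omega=\omega^{P_{Q_0}}$ and $D(Q)=\omega(Q)/|Q|$. By Lemmas \ref{add} and \ref{green}, there is a structural $K_1\ge1$ such that
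\begin{equation}\label{cz}
 \frac{\omega(E)}{\omega(Q)}\le K_1\frac{|E|}{|Q|}+K_1\varepsilon
\end{equation}
for all dyadic $Q\subset Q_0$ and all unions $E\subset Q$ of cubes in $\mathbb D_m$.

Given $Q$, select the maximal $Q'\subset Q$ with $\ell(Q')\ge2^m$ and $D(Q')>2K_1D(Q)$. By maximality, $D(Q')\le K_2D(Q)$ with $K_2=2^{n+3}K_1$. Their union $E$ satisfies $K_1|E|/|Q|\le\omega(E)/(2\omega(Q))$. So \eqref{cz} gives $\omega(E)\le2K_1\varepsilon\,\omega(Q)$.

Iterate this selection from $E_0=Q_0$, and let $E_j$ be the union of the $j$-th generation. Then $\omega(E_j)\le(2K_1\varepsilon)^j$. A cube $Q\in\mathbb D_m$ in $E_j\setminus E_{j+1}$ has $D(Q)\le K_2^{j+1}/|Q_0|$. Choose $\varepsilon$ with $4K_1K_2^{p-1}\varepsilon=1$. Then
\[
 \sum_{Q\in\mathbb D_m,\,Q\subset Q_0}\omega(Q)D(Q)^{p-1}
 \le|Q_0|^{1-p}\sum_{j\ge0}K_2^{(j+1)(p-1)}(2K_1\varepsilon)^j
 =2K_2^{p-1}|Q_0|^{1-p}.
\]
Splitting each cube of $\mathbb D_m$ into unit cubes can only decrease $\sum\omega(Q)^p$. Hence
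\[
 \sum_{Q\in\mathbb D_0,\,Q\subset Q_0}\omega(Q)^p\le C_{p,m}|Q_0|^{1-p}.
\]

Now let $\Delta$ have radius $R\ge1$. Cover $2\Delta$ by boundedly many dyadic cubes $Q_0$ with $2^{m+2}R\le\ell(Q_0)<2^{m+3}R$. Harnack's inequality gives $\omega^{P_\Delta}\le C_m\omega^{P_{Q_0}}$. Each $\Delta_1(z)$ meets boundedly many unit cubes, so \eqref{Bplarge} follows.
\end{proof}

\section{Proof of the large-scale and global theorems}\label{s6}

\begin{proof}[Proof of Theorem \ref{large}]
By Corollary \ref{transfer}, it suffices to prove $B_p$ above scale one for $\bH$. Its matrix $\bA$ does not depend on $\lambda$, and has ellipticity constants $\mu$ and $3\Lambda$.

(i) Apply Proposition \ref{indep}(a) and Lemma \ref{glue} to $\bH$.

(ii) For almost every $t_0$, the matrix $B=A(\cdot,t_0)$ is symmetric, satisfies \eqref{ell}, and obeys $\|A-B\|_\infty\le\osc_tA$. Its lift $\mathbb B$, defined by \eqref{lift}, is symmetric and independent of $\lambda$ and $t$. Also $\|\bA-\mathbb B\|_\infty\le2\osc_tA$. Apply Proposition \ref{indep}(b) and Lemma \ref{glue}.

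(iii) A translation of $\bA$ in $y$ agrees with a translation by a number in $[0,1)$. Hence the modulus of $\bA$ in the variables $(y,x)$ satisfies $\varrho_{\bA}(2L)\lesssim\varrho(L)$ for $L\ge1$. Apply Proposition \ref{ap} in dimension $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{small} gives the estimate below scale one, and Theorem \ref{large} gives it above scale one. In (i), use the smaller of the two exponents. In (ii), use Theorem \ref{large}(ii) in case (a), and Theorem \ref{large}(iii) with $p=2$ in case (b). Lemma \ref{glue} then gives the conclusion. All hypotheses are invariant under $A(X,t)\mapsto A^\T(X,-t)$, which proves the statement on the adjoint measure.
\end{proof}

\section{Further results and remarks}\label{s7}

\subsection{Lipschitz graph domains}

Consider a domain $\{\lambda>\psi(x)\}$ with $\psi$ Lipschitz. Flattening replaces $A$ by $C_\psi^\T A(\lambda+\psi(x),x,t)C_\psi$, where the matrix $C_\psi(x)$ is the Jacobian factor. This preserves \eqref{per} and symmetry, and multiplies $\osc_tA$ by at most a bounded factor. So Theorem \ref{main}(i) and (ii)(a) hold above every time-independent Lipschitz graph, provided the flattened matrix satisfies the small-scale hypotheses. The constants, including $\delta_0$, then depend on $\|\nabla\psi\|_\infty$. The compatibility between the graph and the period lattice that is required in \cite[Section 7.2]{N1} is not needed.

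\subsection{Uniform estimates for layered media}

For $0<\varepsilon\le1$, a parabolic dilation turns $A(\lambda/\varepsilon,x,t)$ into $A(\lambda,\varepsilon x,\varepsilon^2t)$. This matrix has the same $\eta$ and the same oscillation in time as $A$, and its modulus in \eqref{cont} is no larger. The estimates in Theorem \ref{main}(i) and (ii)(a) are therefore uniform in $\varepsilon$.

\subsection{Elliptic operators}

Sections \ref{s3} and \ref{s4} remain valid with the time variable deleted. With \cite{HKMP}, they give $A_\infty$ above the period for nonsymmetric elliptic operators that are periodic in $\lambda$ only. The corresponding remark in \cite[Section 7.1]{N1} assumes periodicity in all variables. With \cite{JK}, they give another proof of the large-scale Dirichlet estimate in \cite{KS}.

\subsection{The scope of the hypotheses}

Condition (b) holds if $A$ differs from a periodic matrix on a set whose density in large cubes tends to zero \emph{uniformly} in the position of the cube. The uniformity matters, since by \cite[Section 7.4]{N2} a change on a set of density zero can destroy the $\mathrm L^2$ estimate.

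We do not claim that (a) or (b) is necessary for $B_2$. What Lemma \ref{glue} and Corollary \ref{transfer} provide is an exact reduction. Under \eqref{ell} and \eqref{per}, $\omega\in B_p$ if and only if $B_p$ holds below scale one for $\cH$ and above scale one for the $\lambda$-independent operator $\bH$.

\end{document}
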